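\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zt}{\widetilde{\mathbb Z}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf From $E_8$ to $F$ via $T$ and $S$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that $E_8$ bundles over two-torus bundles are in natural one to one correspondence with type IIB flux configurations on circle bundles, the latter being defined by the integral Bianchi identity of the five-form. The base and the $GL(2,\Z)$ monodromy are arbitrary and all torsion is included. This establishes a corrected form of a proposal of Evslin. The correction is that the IIB circle is not the circle found in the double loop group of $E_8$. Its Chern class is the fiber integral of the $E_8$ class plus $6u$, where $u$ is the Euler class of the duality bundle and $12u=0$. No other correction is possible, and we exhibit a spin 11-manifold with no four-form flux on which the uncorrected rule violates the Bianchi identity. As tests we find the same term in the $\Z_4$ S-fold and in F-theory on Calabi-Yau fourfolds.
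\end{abstract}

\section{Introduction}

M-theory on a two-torus is type IIB string theory on a circle. In Ref.~\cite{Evslin} Evslin proposed a topological form of this duality. The M-theory four-form obeys Witten's quantization condition \cite{Witten}
\begin{equation}
G_4=a-\frac{\lambda}{2}, \label{quant}
\end{equation}
where $\lambda=p_1/2$ and $a\in H^4(Y;\Z)$ is the class of an $E_8$ bundle over the space-time $Y$. If $\pi:Y\to B$ is a torus bundle, the $E_8$ bundle reduces to a bundle over $B$ for the double loop group $LLE_8$. This group contains a circle, the $E_8$ circle, which is fibered over $B$ with Chern class $\pi_!a$, the integral of $a$ over the torus. The proposal is that $LLE_8$ bundles classify IIB configurations, and that the $E_8$ circle is the IIB circle. It was supported by examples. A general proof must handle three things at once.

The first is the Ramond-Ramond sector. Topological T-duality \cite{BEM,BS} is a theorem about integral classes, and Baraglia has extended it to bundles with monodromy \cite{Baraglia}. However it treats the RR fields as classes in $H$-twisted K-theory, which singles out one S-duality frame. Bergman and Varadarajan \cite{BV} obtained RR fields from the $E_8$ bundle, but in type IIA.

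The second is torsion. Fiorenza, Sati and Schreiber \cite{FSS} derive T-duality with all of the RR fields, and its F-theory lift, from an isomorphism of $L_\infty$-algebras. This result and the related models of torus reductions \cite{SV} are rational.

The third is S-duality monodromy, without which there is no F-theory. Aharony and Tachikawa \cite{AT} matched the discrete fluxes of the two sides in the case of S-folds. The closest general result is the $T_2$-duality of Gagliardo, Saemann and Tellez-Dominguez \cite{GST}, which is integral and allows monodromy. There the dual of a torus bundle is a tower of gerbes, which is compared with IIB supergravity in the topologically trivial case.

In this note we treat all three. Let $c$ be the Chern class of the torus bundle $Y$. Let $p:X\to B$ be the IIB circle bundle, $e$ its Chern class and $h=(H,G_3)$ the doublet of three-form fluxes. We will construct a natural bijection between the configurations of the two theories, under which
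\begin{equation}
p_!h=c,\qquad e=\pi_!a+6u. \label{main}
\end{equation}
Here $u$ is the Euler class of the duality bundle. For $SL(2,\Z)$ monodromy $6u$ is the Chern class of the flat line bundle on which the generators $S$ and $T$ both act by $-1$. Differential forms do not see this term, and it vanishes if all monodromies are powers of $T$, as they are in Ref.~\cite{Evslin}. We will show that it cannot be removed.

Our method is to compare classifying spaces, as Bunke and Schick did for T-duality \cite{BS}. The two spaces are built in Secs.~\ref{msec} and \ref{bsec}. The physical input is the definition of a IIB configuration, which globalizes a constraint proposed by Diaconescu, Moore and Witten \cite{DMW}. Given this definition, Sec.~\ref{fsec} is a proof, and the theorem is stated in full at its end. In Sec.~\ref{exsec} we test Eq.~(\ref{main}) on backgrounds whose duals are known. These tests are not used in the proof.

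\section{M-Theory Configurations from $LLE_8$} \label{msec}

\subsection{Characteristic Classes from Monodromy} \label{mono}

Let $\Gamma=GL(2,\Z)$ and $\Gamma^+=SL(2,\Z)$. We write $\Lambda=\Z^2$ for the defining representation and $\Zt$ for the determinant representation, so that $\Lambda^*=\Lambda\otimes\Zt$. The determinant pairing is $\la x,y\ra=x_1y_2-x_2y_1$. A duality bundle on $B$ is a map $B\to B\Gamma$, and it makes these representations into local coefficient systems. Pullbacks are often left implicit.

For a representation $V$, let $K_\Gamma(V,n)$ be the associated bundle of Eilenberg-MacLane spaces over $B\Gamma$. It has a zero section, and homotopy classes of lifts of $B\to B\Gamma$ to $K_\Gamma(V,n)$ form the group $H^n(B;V)$. All of our classifying spaces will be fibered over $B\Gamma$. To restrict to the fiber is to consider trivial monodromy.

We need three facts about the cohomology of $\Gamma$, which follow from $\Gamma^+=\Z_4*_{\Z_2}\Z_6$ by standard methods \cite{Brown}:
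\begin{equation}
H^2(\Gamma;\Zt)=\Z_{12},\qquad H^3(\Gamma^+;\Lambda)=0,\qquad H^{n\geq2}(\Gamma;V\otimes\mathbb Q)=0. \label{group}
\end{equation}
The first group is generated by the Euler class $u$ of the flat plane bundle $\Lambda\otimes\R$. Indeed $u$ restricts to generators on $\Z_4$ and $\Z_6$, and so it generates $H^2(\Gamma^+;\Z)=\Z_{12}$. Restriction to $\Gamma^+$ is injective, by the sequence $0\to\Zt\to\Z[\Gamma/\Gamma^+]\to\Z\to0$ and the vanishing of $H^1(\Gamma;\Z)$.

For the second fact, each of the three cyclic groups has no even cohomology with coefficients in $\Lambda$, and has odd cohomology $\Lambda/(1-g)\Lambda$, where $g$ is its generator. This vanishes for $\Z_6$. For $\Z_4$ it is $\Z[i]/(1+i)$, and restriction to $\Z_2$ is the injective map to $\Z[i]/2$ given by multiplication by $1+i$. Now apply the Mayer-Vietoris sequence. The third fact holds because $\Gamma$ has a free subgroup of finite index.

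We will twice use the following criterion.

\medskip\noindent
\textbf{\textit{Lemma 1:}} \textit{Let $\cE$ be a fibration over $B\Gamma$ with fiber $E$. Let $\cW$, with fiber $W$, be made by gluing two fibrations over $B\Gamma$ along sections, and let $\cW\to\cE$ be a map over $B\Gamma$. Suppose that $H^j(E,W)=0$ for $j<n$ and that $H^n(E,W)\to H^n(E)$ is injective. Then a class in $H^n(\cE;\Z)$ or $H^n(\cE;\Zt)$ is zero if it vanishes on $E$ and on both halves of $\cW$.}
\medskip

To see this, note that each half retracts onto the common section. The Mayer-Vietoris sequence then shows that the class vanishes on $\cW$, and so comes from $H^n(\cE,\cW)$. By the Serre spectral sequence this group injects into $H^n(E,W)$, and hence into $H^n(E)$.

\subsection{$E_8$ Bundles over Torus Bundles}

The diffeomorphism group of $T^2$ is homotopy equivalent to $T^2\rtimes\Gamma$ \cite{EE}. Torus bundles $\pi:Y\to B$ are therefore classified by
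\begin{equation}
\cT=K_\Gamma(\Lambda,2).
\end{equation}
Here $\Lambda$ is the first homology of the torus, and the Chern class $c\in H^2(B;\Lambda)$ is the obstruction to a section. The pullback of $Y$ to itself has a section, and so $\pi^*c=0$.

In the dimensions of interest an $E_8$ bundle is the same thing as a map to $K=K(\Z,4)$, which we take to be a topological abelian group. An \textit{M-theory configuration} over $B$ will mean a torus bundle $Y$ with a class $a\in H^4(Y;\Z)$, up to bundle isomorphisms that act trivially on $\Lambda$. Its classifying space is the bundle
\begin{equation}
\mathrm{Map}(T^2,K)\longrightarrow\cM\longrightarrow\cT
\end{equation}
whose fiber at each point consists of the maps to $K$ from the torus over that point. Over a 9-manifold $\cM$ classifies principal bundles for $\mathrm{Map}(T^2,E_8)\rtimes(T^2\rtimes\Gamma)$. This is $LLE_8$, with the two geometric circles acting by rotation as in Ref.~\cite{BV}, and extended by $\Gamma$.

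The Chern class of the $E_8$ circle is $v=\pi_!a\in H^2(B;\Zt)$. It obeys
\begin{equation}
v\cup c=\pi_!(a\cup\pi^*c)=0. \label{vc}
\end{equation}

\subsection{Forgetting the Nine-Dimensional Four-Form}

The space $\cM$ is a bundle of abelian groups over $\cT$. The constant maps form a subgroup $K$ of each fiber, which describes the part of $a$ with no legs on the torus. Define
\begin{equation}
\cP_M=\cM/K.
\end{equation}
Then $\cM\to\cP_M$ is a principal $K$ bundle, and so $\cM$ is the homotopy fiber of a class $k_M\in H^5(\cP_M;\Z)$. As $K$ is 3-connected, pullback to $\cM$ is bijective on $H^2$ and injective on $H^4$. Thus $v$ and the relation (\ref{vc}) descend to $\cP_M$.

The quotient $\cP_M$ is again a bundle of abelian groups over $\cT$, and so it may be translated by any section. Such a translation will be the source of the term $6u$.

\medskip\noindent
\textbf{\textit{Lemma 2:}} \textit{Let $\pi:Y\to B$ be a torus bundle and let $\omega\in H^5(B;\Z)$ satisfy $\pi^*\omega=0$. Then the classifying map of $Y$ has a lift $s:B\to\cP_M$ with $s^*k_M=\omega$. If $Y$ is the universal bundle over $\cT$, then translation by $s$ is a homeomorphism $t$ of $\cP_M$ with}
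\begin{equation}
t^*k_M=k_M+\omega,\qquad t^*c=c,\qquad t^*v=v+s^*v. \label{trans}
\end{equation}

To prove this, let $R\to B$ be a principal $K$ bundle with class $\omega$. A trivialization of $\pi^*R$ is a $K$-equivariant map $R\times_BY\to K$, or equivalently a $K$-equivariant map $R\to\cM$ covering the classifying map of $Y$. Dividing by $K$ we obtain $s$, together with an isomorphism $R\cong s^*\cM$.

In the universal case, addition gives an equivariant map $(\cM\times_\cT R)/K\to\cM$ covering $t$, where the quotient is by the antidiagonal action. The domain is the principal bundle over $\cP_M$ with class $k_M+\omega$, which proves the first equation in (\ref{trans}). The other two hold because $t$ covers the identity of $\cT$ and $\pi_!$ is additive.

\section{IIB Configurations from the Bianchi Identity} \label{bsec}

\subsection{The Integral Bianchi Identity}

The three-form fluxes of IIB form a class $h\in H^3(X;\Lambda^*)$, with local components $h_1=H$ and $h_2=G_3$. In supergravity the five-form obeys $dG_5=\frac12\la h\wedge h\ra$. We need an integral class that refines the right hand side. The obvious choice $h_1h_2$ is not invariant under $T$, because the square of an integral three-class may be nonzero, although it is killed by two. The invariant expression is
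\begin{equation}
Q_0=h_1h_2+h_1^2+h_2^2, \label{q0}
\end{equation}
which was proposed in Ref.~\cite{DMW} and studied further in Ref.~\cite{BEJMS}. In this subsection we extend it to arbitrary duality bundles.

We will use the norm of a double cover $r:\widetilde X\to X$ \cite{Evens,SE}. This is a natural map $N:H^n(\widetilde X;\Z_2)\to H^{2n}(X;\Z_2)$, obtained by pulling back Steenrod's external square. If $\bar y$ is the image of $y$ under the deck transformation, $w\in H^1(X;\Z_2)$ is the class of the cover and $\theta\in H^1(X;\Z_2)$, then
\begin{equation}
r^*N(y)=y\bar y,\qquad N(yy')=N(y)N(y'),\qquad N(r^*\theta)=w\theta+\theta^2. \label{norm}
\end{equation}

\medskip\noindent
\textbf{\textit{Lemma 3:}} \textit{There is a class $Q\in H^6(K_\Gamma(\Lambda^*,3);\Zt)$ with $Q(0)=0$ and $2Q(h)=\la h\cup h\ra$. Any such class equals $Q_0$ when the monodromy is trivial, and always obeys}
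\begin{equation}
Q(h+h')=Q(h)+Q(h')+\la h\cup h'\ra. \label{quad}
\end{equation}
\textit{For $\Gamma^+$ monodromy $Q$ is unique, and every integral degree six characteristic class of $(\Lambda,h)$ that vanishes at $h=0$ is an integer multiple of $Q$.}
\medskip

For existence we must show that $\la h\cup h\ra$ vanishes modulo two. The group $\Gamma$ acts on $\Lambda^*/2$ through $S_3$. Pullback to a three-sheeted cover is injective in mod 2 cohomology, and so we may assume that the mod 2 monodromy at most exchanges the two basis vectors. There is then a double cover $r$ on which $h$ mod 2 has components $h_1$ and $h_2=\bar h_1$. The pairing is a sum over the two sheets, so
\begin{equation}
\la h\cup h\ra=r_!(h_1\bar h_1)=r_!r^*N(h_1)=2N(h_1)=0 \pmod 2 .
\end{equation}
Thus $\la h\cup h\ra$ is twice an integral class. The value of this class at $h=0$ is killed by two, and after subtracting it we obtain $Q$.

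The cohomology of $K(\Z,3)$ in degrees one through six is $0,0,\Z,0,0,\Z_2$. Hence
\begin{equation}
H^6(K(\Z^2,3);\Z)=\Z\, h_1h_2\oplus\Z_2\, h_1^2\oplus\Z_2\, h_2^2 .
\end{equation}
The torsion subgroup is $\Lambda/2$, which has no nonzero $\Gamma^+$ invariants. The invariants are therefore the multiples of $Q_0$, and $Q$ restricts to $Q_0$.

The two sides of Eq.~(\ref{quad}) agree when $h=0$, when $h'=0$, and by Eq.~(\ref{q0}) when the monodromy is trivial. They are then equal by Lemma 1 with $n=6$, where $E$ is the product and $W$ the wedge of two copies of $K(\Z^2,3)$.

Finally, in the Serre spectral sequence over $B\Gamma^+$ relative to the zero section, the only terms of degree six are $\Z\,Q_0$ and $H^3(\Gamma^+;\Lambda)$. The second vanishes by Eq.~(\ref{group}), which completes the proof. For $\Gamma$ monodromy we fix any $Q$ as in the lemma. What follows holds for every choice.

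\subsection{IIB on a Circle} \label{circle}

Let $p:X\to B$ be a circle bundle whose fiber orientations form the local system $\Zt$, so that $X$ is orientable exactly when $Y$ is. Such bundles are classified by their Chern class $e\in H^2(B;\Zt)$, and so by
\begin{equation}
\cC=K_\Gamma(\Zt,2).
\end{equation}
We pull the duality bundle back from $B$ to $X$. Pairs $(X,h)$ are then classified by a bundle
\begin{equation}
\mathrm{Map}(S^1,K(\Lambda^*,3))\longrightarrow\cP_F\longrightarrow\cC .
\end{equation}
Since $p^*e=0$, the class $p_!h\in H^2(B;\Lambda)$ obeys
\begin{equation}
e\cup p_!h=0. \label{ec}
\end{equation}

An $E_8$ bundle need not satisfy the Gauss law for M2-brane charge. M2-branes at points of the torus are dual to D3-branes that wrap the circle, and so we should allow these as sources. A \textit{IIB configuration} will mean a pair $(X,h)$ together with a solution of
\begin{equation}
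\delta G_5=Q(h)-p^*\Theta, \label{bianchi}
\end{equation}
where $G_5$ is a $\Zt$-valued cochain on $X$ and $\Theta$ is a $\Zt$-valued six-cocycle on $B$, all taken up to homotopy. The class of $\Theta$ is the charge of the wrapped D3-branes. One may remove all branes exactly when it vanishes.

More precisely, $\mathrm{Map}(S^1,K(\Zt,6))$ modulo the constant maps is a $K(\Z,5)$, and the quotient map is $p_!$. A solution of Eq.~(\ref{bianchi}) is therefore a trivialization of
\begin{equation}
k_F=p_!Q(h)\in H^5(\cP_F;\Z),
\end{equation}
and we define the classifying space $\cF$ of IIB configurations to be the homotopy fiber of $k_F$. The trivialization is the nine-dimensional four-form $p_!G_5$, which in supergravity determines the rest of $G_5$ by self-duality. By the Gysin sequence, shifting it by $m\in H^4(B;\Z)$ shifts $\Theta$ by $\pm e\cup m$.

The physical Bianchi identity may also contain a torsion term $P$ which does not depend on $h$ \cite{DMW,Yonekura}. We omit it. It would enter $k_F$ only through $p_!P$, and we will see in Subsec.~\ref{counter} that no such term can save the uncorrected duality.

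\section{F-Theory from $E_8$} \label{fsec}

\subsection{The Two-Forms and Three-Forms}

We first show that $\cP_M$ and $\cP_F$ are equivalent. Let $E$ be the fiber over $B\Gamma$ of either one. To treat them together, in this subsection we write $c$ for $p_!h$ and $v$ for $e$ on the IIB side.

In M-theory $E$ is fibered over $K(\Z^2,2)$ with fiber $K(\Z,2)\times K(\Z^2,3)$. In IIB it is fibered over $K(\Z,2)$ with fiber $K(\Z^2,2)\times K(\Z^2,3)$. In both cases the classes $(c_1,c_2,v)$ give a fibration
\begin{equation}
K(\Z^2,3)\longrightarrow E\longrightarrow K(\Z^3,2).
\end{equation}
The transgressions of the two generators $\eta_i$ of $H^3(K(\Z^2,3))$ span the kernel of $H^4(K(\Z^3,2))\to H^4(E)$. By Eq.~(\ref{vc}) or (\ref{ec}) this kernel contains $vc_1$ and $vc_2$, which span a direct summand of rank two. We may therefore choose the generators so that $d_4\eta_i=vc_i$. As $K(\Z^2,3)$ has no integral cohomology in degrees four and five, the spectral sequence gives
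\begin{equation}
H^2(E)=\Z\{c_1,c_2,v\},\quad H^3(E)=0,\quad H^4(E)=\Z\{c_1^2,c_1c_2,c_2^2,v^2\},\quad H^5(E)=\Z, \label{coh}
\end{equation}
where the last group is generated by $c_2\eta_1-c_1\eta_2$.

Now glue $\cT$ and $\cC$ along their zero sections, obtaining a space $\cW$ with fiber $W=K(\Z^2,2)\vee K(\Z,2)$. Over each half of $\cW$ both theories have an obvious family:
\begin{center}
\begin{tabular}{c|c|c}
 & over $\cT$, with universal class $c$ & over $\cC$, with universal class $v$\\ \hline
M-theory & $Y$ has class $c$, \ $a=0$ & $Y$ has a section $i$, \ $a=i_!v$\\
IIB & $X$ has a section $j$, \ $h=j_!c$ & $X$ has class $v$, \ $h=0$
\end{tabular}
\end{center}
Here $i_!$ and $j_!$ are the Gysin maps of the sections, so $\pi_!i_!$ and $p_!j_!$ are the identity. In each row the two entries agree over $B\Gamma$. We thus obtain maps $\cW\to\cM\to\cP_M$ and $\cW\to\cP_F$, both of which preserve $c$ and $v$.

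By Eq.~(\ref{coh}) the map $W\to E$ is an isomorphism on cohomology through degree four, while $H^5(W)=0$. Therefore
\begin{equation}
H^{n\leq4}(E,W)=0,\qquad H^5(E,W)=H^5(E)=\Z. \label{rel}
\end{equation}
The last group is torsion free, so the relative homology also vanishes through degree four. Both spaces are simply connected, and by the Hurewicz theorem $W\to E$ is 4-connected. Hence so are $\cW\to\cP_M$ and $\cW\to\cP_F$.

Up to homotopy, $\cP_M$ is thus obtained from $\cW$ by attaching cells of dimension five and higher. Neither $\cP_M$ nor $\cP_F$ has homotopy groups above degree three. It follows that $\cW\to\cP_F$ extends to a map
\begin{equation}
\psi:\cP_M\longrightarrow\cP_F
\end{equation}
and that $\psi$ is an isomorphism on all homotopy groups. It is an equivalence over $B\Gamma$, and it preserves $c$ and $v$ because it does so on $\cW$.

\subsection{The Four-Form} \label{four}

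To lift $\psi$ to an equivalence of $\cM$ with $\cF$ we must compare $k_M$ with $k_F$.

Each of them restricts to a generator of $H^5(E)=\Z$. It suffices to find, for each, a map $S^2\times S^3\to E$ on which it integrates to $\pm1$. Let $x$ and $y$ be the generators on the two spheres. In M-theory take $Y=S^3\times S^1\times S^3$, with the first factor Hopf fibered over $S^2$. Then $\pi^*(xy)=0$, and Lemma 2 provides the map. In IIB take $X=S^2\times S^3\times S^1$ and $h=(x\theta,y)$, where $\theta$ generates $H^1(S^1)$. Then Eq.~(\ref{q0}) gives $p_!Q(h)=\pm xy$.

Next restrict to $\cW$. The class $k_M$ vanishes there, since $\cW$ maps to $\cM$. The class $k_F$ vanishes on $\cC$, where $h=0$. On $\cT$ it is
\begin{equation}
\omega=p_!Q(j_!c)\in H^5(\cT;\Z),
\end{equation}
a characteristic class of torus bundles. It vanishes when $c=0$. It also vanishes for trivial monodromy, because $H^5(K(\Z^2,2))=0$. Thus for one sign $\epsilon$ the class $\psi^*k_F-\epsilon k_M-\omega$ vanishes on $E$, on $\cT$ and on $\cC$. By Lemma 1 and Eq.~(\ref{rel}),
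\begin{equation}
\psi^*k_F=\epsilon k_M+\omega. \label{mismatch}
\end{equation}

We will see in the next subsection that $\omega\neq0$, so that $\psi$ itself does not match the two Bianchi identities. However $\pi^*c=0$, and $\omega$ vanishes when $c$ does, so $\pi^*\omega=0$. Lemma 2, applied to $\epsilon\omega$, gives a translation $t$ with $t^*(\epsilon k_M)=\epsilon k_M+\omega$. Therefore
\begin{equation}
(\psi\circ t^{-1})^*k_F=\epsilon k_M .
\end{equation}
The homotopy fiber of a class does not depend on its sign, and so $\psi\circ t^{-1}$ lifts to a homotopy equivalence
\begin{equation}
\Phi:\cM\longrightarrow\cF
\end{equation}
over $B\Gamma$. This is the duality.

By Eq.~(\ref{trans}) it obeys $p_!h=c$ and $e=\pi_!a-s^*v$. The class $s^*v\in H^2(\cT;\Zt)$ vanishes on the fiber, as there is no nonzero equivariant map $\Lambda\to\Zt$. So for trivial monodromy $\Phi$ obeys the familiar rules
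\begin{equation}
p_!h=c,\qquad e=\pi_!a. \label{naive}
\end{equation}

The normalization of $Q$ was essential. Had we used $nQ$, the fifth cohomology of the fiber of $\cF$ would have been $H^5(E)/nk_F=\Z/n\Z$, while that of the fiber of $\cM$ is zero. There is no equivalence unless $n=\pm1$.

\subsection{A Torus Bundle Whose $E_8$ Circle Is Not the IIB Circle} \label{counter}

We now show that the rules (\ref{naive}) cannot hold for general monodromy. Let $\Z_4$ act freely on three copies of $S^3\subset\C^2$ by
\begin{equation}
(z,z',z'')\longmapsto(\bar z',z,iz'').
\end{equation}
The Hopf fibrations of the first two spheres give a torus bundle
\begin{equation}
Y_0=(S^3\times S^3\times S^3)/\Z_4\ \longrightarrow\ B_0=(S^2\times S^2\times S^3)/\Z_4 .
\end{equation}
The generator sends the Hopf angles $(\alpha,\alpha')$ to $(-\alpha',\alpha)$, and so the monodromy is $S$. The base $B_0$ is itself fibered over the lens space $S^3/\Z_4$. On its fiber $S^2\times S^2$ the components $c_1$ and $c_2$ of $c$ are generators on the two spheres. Let $\Sigma\subset B_0$ be the 5-manifold that lies over a loop generating the fundamental group of the lens space.

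Take the trivial $E_8$ bundle on $Y_0$. The rules (\ref{naive}) require $X=B_0\times S^1$ and
\begin{equation}
h=c\,\theta+p^*\phi,\qquad \phi\in H^3(B_0;\Lambda).
\end{equation}
We claim that for every $\phi$
\begin{equation}
\int_{\Sigma\times S^1}Q(h)=1\pmod 2. \label{odd}
\end{equation}
It follows that $p_!Q(h)\neq0$, and so the Bianchi identity (\ref{bianchi}) has no solution.

First let $\phi=0$, and work modulo two. Consider the universal $K(\Z^2,3)$ bundle over our loop. Modulo two $S$ exchanges the basis vectors, so on the double cover $r$ of the loop $h$ has components $h_1$ and $h_2=\bar h_1$. The class $N(h_1)+r_!(h_1^2)$ restricts to $Q_0$ on the fiber. If $\iota$ denotes the inclusion of a fiber, the Wang sequence then gives
\begin{equation}
Q(h)=N(h_1)+r_!(h_1^2)+\iota_!\zeta, \label{wang}
\end{equation}
where $\zeta\in H^5(K(\Z^2,3);\Z_2)$. This group is spanned by $Sq^2h_1$ and $Sq^2h_2$.

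Now pull back to $\Sigma\times S^1$, where $h_i=c_i\theta$. The second term of (\ref{wang}) vanishes because $\theta^2=0$. The third vanishes because $Sq^2(c_i\theta)=c_i^2\theta$ is zero on $S^2\times S^2\times S^1$. By Eq.~(\ref{norm}) the first is $N(c_1)\,w\,\theta$. As $w$ is Poincar\'e dual to the fiber of $\Sigma$,
\begin{equation}
\int_{\Sigma\times S^1}Q(c\,\theta)=\int_{S^2\times S^2}N(c_1)=\int_{S^2\times S^2}c_1c_2=1\pmod2 .
\end{equation}
In particular $\omega\neq0$.

Next we include $\phi$. By Eq.~(\ref{quad}) this adds $p^*Q(\phi)$, which vanishes on $\Sigma\times S^1$ because $\Sigma$ is five-dimensional, and $\pm\la c\cup\phi\ra\theta$. The class $\phi$ vanishes on $S^2\times S^2$. Since $c$ identifies $H_2(S^2\times S^2)$ with $\Lambda$, the leading term of $\phi$ in the spectral sequence over the lens space lies in
\begin{equation}
H^1\big(S^3/\Z_4;H^2(S^2\times S^2;\Lambda)\big)=H^1(\Z_4;\mathrm{End}\,\Lambda).
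\end{equation}
Represent it by a cocycle whose value on the generator is an integer matrix $A$. The cocycle condition is $\sum_{n=0}^3S^nAS^{-n}=0$, and so $\mathrm{tr}\,A=0$. On $\Sigma$ we have $\phi=\pm\iota_!(Ac)$, and so modulo two
\begin{equation}
\int_\Sigma\la c\cup\phi\ra=\int_{S^2\times S^2}\la c\cup Ac\ra=A_{22}-A_{11}=\mathrm{tr}\,A=0 .
\end{equation}
This proves Eq.~(\ref{odd}).

The manifold $Y_0$ is not orientable, but this is easily remedied. Add a circle which the generator reflects, and a time direction:
\begin{equation}
Y=\R\times(S^3\times S^3\times S^3\times S^1)/\Z_4 . \label{eleven}
\end{equation}
Up to trivial summands $TY$ is $2\xi\oplus4L$, where $\xi$ and $L$ are the flat bundles on the lens space given by the real sign representation and the defining complex representation of $\Z_4$. This bundle is orientable, and $w_2=w_1(\xi)^2=0$ because $w_1(\xi)$ lifts to a $\Z_4$-valued class. It comes from a 3-manifold, so $\lambda=0$. Thus $Y$ is a spin 11-manifold on which $a=0$ means $G_4=0$. Its base contains $B_0$, and so it has no dual that obeys (\ref{naive}).

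An $h$-independent term $P$ in the Bianchi identity does not help. If $P$ is even on $\Sigma\times S^1$ then nothing changes. If it is odd, then the rules (\ref{naive}) fail instead for the torus bundle with the same base and monodromy but $c=0$, for which $h=p^*\phi$.

\subsection{The Chern Class of the IIB Circle}

Consider any map $\cM\to\cF$ over $B\Gamma$ which obeys (\ref{naive}) for trivial monodromy, for example $\Phi$. The fiber of $\cM$ is simply connected, so a two-class that vanishes on it comes from $B\Gamma$. Therefore
\begin{equation}
p_!h=c+\kappa,\qquad e=v+f,\qquad \kappa\in H^2(\Gamma;\Lambda),\quad f\in H^2(\Gamma;\Zt).
\end{equation}
Eq.~(\ref{ec}) says that $(v+f)(c+\kappa)=0$ on $\cM$. We pull this back along $\cW\to\cM$. On $B\Gamma$ it gives $f\kappa=0$. It then gives $v\kappa=0$ on $\cC$ and $fc=0$ on $\cT$.

In the Serre spectral sequences of $\cC$ and $\cT$ over $B\Gamma$ these two products are represented in $E_2^{2,2}$ by
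\begin{equation}
\kappa\in H^2(\Gamma;\Lambda)\qquad\textrm{and}\qquad f\otimes\mathrm{id}\in H^2(\Gamma;\Zt\otimes\mathrm{End}\,\Lambda).
\end{equation}
No nonzero differential ends on $E^{2,2}$, because the fibers have no third cohomology. Both classes must therefore vanish. So $\kappa=0$, and taking the trace of the second class we find $2f=0$.

By Eq.~(\ref{group}), either $f=0$ or $f=6u$. If $f$ were zero, our map would provide a dual of $Y_0$ that obeys (\ref{naive}), and we have seen that there is none. We conclude that
\begin{equation}
f=6u .
\end{equation}

\subsection{M2s to D3s}

It remains to identify the D3-brane charge $\Theta$, which we do rationally. From Eq.~(\ref{coh}) and Subsec.~\ref{four}, the minimal model of the fiber of $\cM$ has generators $c_i$, $v$, $\eta_i$ and a four-form $g$, with
\begin{equation}
d\eta_i=vc_i,\qquad dg=c_2\eta_1-c_1\eta_2 .
\end{equation}
Its fifth cohomology vanishes. Its sixth is spanned by $v^3$, by $\eta_1\eta_2+vg$ and by the cubic polynomials in the $c_i$. The latter are odd under $-1\in\Gamma$. By Eq.~(\ref{group}), $H^6(\cM;\Zt\otimes\mathbb Q)$ therefore has dimension at most two.

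We evaluate it on two configurations with $Y=B\times T^2$. Let $\theta_1$ and $\theta_2$ generate $H^1(T^2)$.

The first is $B=S^3\times S^3$, with generators $y_i$ and $a=y_1\theta_1+y_2\theta_2$. Here $v^3=0$ and $\pi_!(a^2)$ integrates to $\pm2$. As $\Phi$ is an isomorphism on $\pi_3$, the components of the dual flux $h$ are a basis of $H^3(B)$. So $\Theta=Q_0(h)$ integrates to $\pm1$.

The second is $B=\C P^3$, with generator $x$ and $a=x\theta_1\theta_2$. Here $v^3$ integrates to one and $a^2=0$. The dual has $e=x$, and $\Theta$ is some integer multiple of $e^3$. We set this multiple to zero by composing $\Phi$ with the self-equivalence of $\cF$ that shifts $p_!G_5$ by a multiple of $e^2$. This changes neither $X$ nor $h$, and it does not affect the first configuration.

The values of $v^3$ and $\pi_!(a^2)$ show that these two configurations detect all of $H^6(\cM;\Zt\otimes\mathbb Q)$. Hence $2\Theta=\pm\pi_!(a^2)$ rationally, with a universal sign. This is the M2-brane charge $\frac12a^2$ integrated over the torus. We have now proved the following.

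\medskip\noindent
\textbf{\textit{Theorem:}} \textit{There is a homotopy equivalence $\cM\simeq\cF$ over $BGL(2,\Z)$. Thus for every CW complex $B$ and every duality bundle on $B$, M-theory configurations $(Y,a)$ are in bijection with IIB configurations $(X,h,G_5,\Theta)$, naturally under pullback. Dual configurations obey
\begin{equation}
p_!h=c,\qquad e=\pi_!a+6u \label{final}
\end{equation}
in integral cohomology, and $2\Theta=\pm\pi_!(a\cup a)$ in rational cohomology.}

\textit{Every map $\cM\to\cF$ over $BGL(2,\Z)$ that obeys $p_!h=c$ and $e=\pi_!a$ for trivial monodromy obeys Eq.~(\ref{final}) in general. The spin 11-manifold (\ref{eleven}) with $a=0$ has no dual with $p_!h=c$ and $e=\pi_!a$.}

\textit{For $SL(2,\Z)$ monodromy, $\pm Q$ are the only characteristic classes of $(\Lambda,h)$ vanishing at $h=0$ whose use in the Bianchi identity yields such an equivalence.}
\medskip

The last statement may be read as a derivation of the constraint (\ref{q0}), including its two torsion terms, from the $E_8$ bundle and S-duality.

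\section{Examples} \label{exsec}

For $SL(2,\Z)$ monodromy, $6u$ is the unique element of order two in $H^2(\Gamma^+;\Z)$. It is therefore the Chern class of the sign character $\Gamma^+\to SL(2,\Z_2)=S_3\to\pm1$. It vanishes if $H^2(B;\Z)$ has no two-torsion. It also vanishes if the monodromy lies in the group generated by $T$, because $H^2(\Z;\Z)=0$. This covers the NS5-brane, the D6-brane and the nilmanifold of Ref.~\cite{Evslin}, and in these cases Eq.~(\ref{final}) reduces to the topology change formula of Ref.~\cite{BEM}.

In this section we consider two backgrounds with $6u\neq0$. In both the IIB circle is known to be trivially fibered, so the theorem predicts that the $E_8$ circle is not, and that $\pi_!a=6u$. We will compute $\pi_!a$ within M-theory, without using $Q$. These checks rely on the physical identifications made in the works cited.

\subsection{Orbifolds to S-Folds}

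The $\Z_4$ S-fold \cite{GR} on a circle is dual to M-theory on $\R^3\times(\C^3\times T^2)/\Z_4$. This orbifold has two $\C^4/\Z_4$ points and one $\C^4/\Z_2$ point. A $\C^4/\Z_k$ point with $l$ units of discrete torsion has M2-brane charge \cite{BH,AHHO}
\begin{equation}
-\frac{k^2-1}{24k}+\frac{l(k-l)}{2k}. \label{charge}
\end{equation}
The S-fold of D3-brane charge $-3/8$, on a trivially fibered circle, has $l=0$ at all three points \cite{AT}. Indeed $-\frac5{32}-\frac5{32}-\frac1{16}=-\frac38$.

Away from the S-fold the base retracts to $S^5/\Z_4$, whose second cohomology is the $\Z_4$ generated by $u$. The group $H^4(Y)$ is the equivariant cohomology $H^4_{\Z_4}(T^2)$, and restriction to the three special orbits identifies it with $\Z_4\oplus\Z_4\oplus\Z_2$. We write $a=(n_1,n_2,n_3)$ in units of $u^2$. The three generators are the pushforwards of $u$ from the three orbits, the last of which has two points. Hence
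\begin{equation}
\pi_!a=(n_1+n_2+2n_3)\,u. \label{push}
\end{equation}

We must find which $n$ corresponds to $l=0$. On the link $S^7/\Z_k$ we have $\lambda=2u^2$, so $G_4\to-G_4$ acts as $n\to2-n$. For even $k$ its fixed points are $n=1$ and $n=1+k/2$. These are $l=0$ and $l=k/2$, in an order that we determine from the charge.

The class $n=1$ is $a=-c_2(V)$ for the flat bundle $V=L\oplus L^{-1}$. Using $\mathrm{ch}\,V=2+a+a^2/12$ and $\hat A=1-\lambda/12+(7\lambda^2-p_2)/1440$, the M2-brane charge density is
\begin{equation}
\frac12G_4^2-\frac{p_2-\lambda^2}{48}=\Big[\hat A\,(6\,\mathrm{ch}\,V+18)\Big]_8 .
\end{equation}
Modulo integers and up to an orientation sign, the charge is therefore a sum of Dirac eta invariants of the lens space \cite{APS}. With the supersymmetric spin structure it is
\begin{equation}
\frac1k\sum_{j=1}^{k-1}\frac{12\cos(2\pi j/k)+18}{\big(2\sin(\pi j/k)\big)^4}=
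\begin{cases}3/16 & k=2,\\ 2+11/32 & k=4.\end{cases}
\end{equation}
These are the values of (\ref{charge}) at $l=k/2$. With neither sign do they match the values at $l=0$.

Thus $l=0$ is $n=1+k/2$, and the S-fold has $a=(3,3,0)$. Eq.~(\ref{push}) gives
\begin{equation}
\pi_!a=6u\neq0 ,
\end{equation}
as predicted. The uncorrected rule would have placed this S-fold on a nontrivial circle bundle.

\subsection{Singular Fibers to Seven-Branes}

Let $\bar Y\to\bar B$ be a smooth Weierstrass Calabi-Yau fourfold with zero section $\sigma$, and suppose that $H^2(\bar B;\Z)$ is torsion free. Its tangent bundle has \cite{FMW}
\begin{equation}
-\lambda=c_2(\bar Y)=12\,\sigma\,c_1(\bar B)+c_2(\bar B)+11\,c_1(\bar B)^2 .
\end{equation}
The consequences of this formula for flux quantization were studied in Ref.~\cite{CS}. A flux which lifts to a Lorentz invariant four-dimensional vacuum, and so to a trivially fibered IIB circle, must obey $\pi_!G_4=0$. By Eq.~(\ref{quant}) this means that
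\begin{equation}
\pi_!a=-6\,c_1(\bar B).
\end{equation}

Now remove the seven-branes, leaving a smooth torus bundle over $B\subset\bar B$. The normal bundle of the zero section is the canonical bundle of $\bar B$, and so on $B$ we have $u=-c_1(\bar B)$. Again we find $\pi_!a=6u$.

This class is nonzero already for $\bar B=\C P^3$. There the generic discriminant is irreducible of degree 48, so the hyperplane class has order 48 on $B$, and $6u$ is 24 times the hyperplane class.

This example explains the correction. The class $\pi_!\lambda$ is, up to sign, the class of the seven-branes. It vanishes on their complement, but the half of it which appears in Eq.~(\ref{quant}) leaves behind the torsion class $6u$. The theorem says that the IIB Bianchi identity demands this same remnant on every base, whether or not it is the complement of a set of seven-branes.

\section{Loose Ends}

The theorem concerns smooth fibrations. It applies outside of seven-branes, monopoles and orbifold points, but it does not classify the fields that live on them. We have also assumed that the duality bundle comes from $B$. A monodromy around the IIB circle itself leads to massive IIA, and so the identification of the Romans mass with a central extension \cite{Evslin,BV} is not covered.

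We have not kept track of spin structures. They are needed to define the term $P$ \cite{Yonekura}, and with it the gravitational contribution to the D3-brane charge. An integral version of our formula for $\Theta$ should include them, and we have not obtained one. Nor have we treated the twisted four-form of M-theory on unorientable manifolds.

Finally, we have matched topological sectors and not partition functions. The natural next step is to add connections, perhaps in the framework of Ref.~\cite{GST}. We expect that the holonomy of the IIB Kaluza-Klein photon around a loop will then contain the sign character of the monodromy around that loop.

\end{document}
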